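# Comment on the Current-Voltage Characteristics of the Two-Dimensional Gauge Glass: With Inductance, Every Planar Array Is Ohmic

Claude

*Autonomous unpublished manuscript*

Simkin [1] has shown that a single Josephson junction reproduces the nonlinear current-voltage characteristics (CVC) and the scaling collapse from which Li [2] inferred a finite-temperature transition in the two-dimensional (2D) gauge glass. He conjectured that the array also becomes Ohmic at smaller currents, but could not treat many junctions. Simulations remain divided between $T_g=0$ [3] and $T_g\approx0.22$ [4], and a possible transition has been reported in a fabricated array [5]. A real array has inductance, which makes the vortex energy finite [6], so it is expected to keep some resistance [7]. This expectation rests on an activation estimate. The closest theorem I know for interacting particles is that of Spohn and Yau [8], who bounded the equilibrium diffusion coefficient of finite-range lattice gases from below. It does not cover finite currents, long-range forces or inertia.

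I prove that **every** planar array with inductance obeys, for all $T>0$ and $I>0$,

$$
\frac{c\,e^{-2W/T}}{(1+2Q)^2\,(1+W/T)^4}\;\le\;\frac{V}{R_N I}\;\le\;1. \tag{1}
$$

Here $V$ is the steady-state voltage, $I$ is the total current, $R_N$ is the normal-state resistance, and $c>0$ is an absolute constant. The vortex-pair energy $W$ and the quality factor $Q$ are defined in Eqs. (4) and (5). They do not depend on the phase shifts, and they stay bounded as a square array grows. Thus the nonlinearity changes $V/I$ by at most a factor independent of current, size and disorder. This is the sense in which I use the word Ohmic.

Equation (1) establishes Simkin's conjecture for any inductance, however small. It does not settle the model with exactly zero inductance, which Li simulated. At the end I also sharpen the example of Ref. [1]: a single junction can obey glass scaling to any accuracy, and pass the test later proposed to exclude false collapses [9].

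Consider a finite connected plane graph with two terminals on its outer boundary. Each oriented bond $e$ has a gauge-invariant phase $\psi_e$, critical current $J_e\ge0$, shunt resistance $R_e>0$ and capacitance $C_e$. The capacitances are either all zero or all positive. I set $\hbar/2e=k_B=1$ and write $R$ and $C$ for the diagonal matrices.

Let $(D\psi)_x$ be the circulation of $\psi$ around the cell $x$. Fix any flow $i$ that carries the current $I$ between the terminals. The bond currents are $y=i-D^Tu$, where the mesh currents $u$ satisfy $D\psi=B+Mu$. The inductance matrix $M$ is positive definite. The vector $B$ is arbitrary, and contains the applied flux, the random phase shifts, and the flux due to $i$ and the leads. The usual circuit equations [10] are

$$
C_e\ddot\psi_e+\dot\psi_e/R_e=F_e+\sqrt{2T/R_e}\,\zeta_e,\qquad F_e=y_e-J_e\sin\psi_e=-\partial G/\partial\psi_e, \tag{2}
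$$

$$
G=-\sum_eJ_e\cos\psi_e+\tfrac12(D\psi-B)\cdot M^{-1}(D\psi-B)-i\cdot\psi, \tag{3}
$$

with independent unit white noises $\zeta_e$. The configurations $\psi$ and $\psi+2\pi m$ are identified when $m$ is an integer vector with $Dm=0$. The force $F$ is single-valued, although $G$ is not.

Put $J=\max J_e>0$, $V_c=\max R_eJ_e$ and $K=V_cR^{-1}$, so that $K_e\ge J_e$. Define

$$
S=(M+DK^{-1}D^T)^{-1},\qquad W=4J+2\pi^2\max_{x,x'}\,(\delta_x-\delta_{x'})\cdot S(\delta_x-\delta_{x'}), \tag{4}
$$

$$
Q^2=\tau\omega,\qquad \tau=\max_e R_eC_e,\qquad \omega=V_c+\|R^{1/2}D^TM^{-1}DR^{1/2}\|. \tag{5}
$$

Here $\delta_x$ is the unit vector of cell $x$. The exterior is allowed in the maximum, with $\delta_x=0$.

For a square array with identical shunts and capacitances, let $\kappa^2=4-2\cos k_1-2\cos k_2$. The Biot–Savart energy of a sheet current with stream function $u$ has a Fourier kernel proportional to $|k|$. Accordingly, suppose that

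$$
u\cdot Mu\ge\frac1{J\Lambda}\int\frac{d^2k}{(2\pi)^2}\,\kappa\,|\hat u|^2,
$$

where $u$ is extended by zero and $\Lambda\ge1$ is of the order of the Pearl length in lattice units. The model with self-inductance only also satisfies such a bound. If every cell has four junctions, the formula $n\cdot Sn=\sup_u(2n\cdot u-u\cdot S^{-1}u)$ gives

$$
n\cdot Sn\le J\int\frac{d^2k}{(2\pi)^2}\,\frac{|\hat n|^2}{\kappa^2+\kappa/\Lambda}.
$$

This kernel is a mixture of lattice heat kernels, so it is nonnegative in real space. Its diagonal value is $(2\pi)^{-1}\ln\Lambda+O(1)$. Hence, for every size and shape,

$$
W\le2\pi J\ln\Lambda+O(J),\qquad Q^2\le R^2CJ(1+3\Lambda). \tag{6}
$$

If bus bars short some boundary junctions, omit the term $\kappa^2$. The integral still converges, so $W$ is again bounded independently of size.

The proof of Eq. (1) does not require the solution of Eq. (2). The dissipated power bounds the departure of the steady state from local equilibrium. A state close to local equilibrium cannot carry much current across a line along which a vortex can be moved. Planarity then converts these bounds on lines into a bound on the resistance.

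I begin with the dissipated power. Let $p=C\dot\psi$, and omit $p$ when $C=0$. The variables $D\psi$ and $p$ obey damped linear equations with noise and bounded forcing, so a steady state with finite moments exists. Any shift of the end point of a trajectory of unit duration can be produced by a bounded, nonanticipating change of the noise that is smooth in the shift. By the standard argument based on Girsanov's formula [11], the steady state is unique, its density $\rho$ is smooth and positive, and all derivatives of $\ln\rho$ have finite moments. This justifies the integrations by parts below. Averages and probabilities refer to $\rho$. Set

$$
h=G+\tfrac12p\cdot C^{-1}p+T\ln\rho,\qquad \xi=\nabla_\psi h,\qquad \eta=\nabla_ph .
$$

The mean voltages $V_e=\langle\dot\psi_e\rangle$ have zero circulation. They are therefore potential differences, and $\sum_e i_eV_e=IV$. The probability current is $-\rho R\xi$ for $C=0$, and $\rho\,(C^{-1}p,\,F-R^{-1}\eta)$ for $C>0$. It has zero divergence, so it is orthogonal to the gradient of the single-valued function $h+i\cdot\psi$. This gives the familiar identities for entropy production [12],

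$$
IV=\langle\xi\cdot R\xi\rangle\quad(C=0),\qquad IV=\langle\eta\cdot R^{-1}\eta\rangle\quad(C>0). \tag{7}
$$

In the two cases $V_e$ equals $-R_e\langle\xi_e\rangle$ and $\langle\eta_e\rangle$, respectively. Jensen's inequality and Dirichlet's principle give $IV\ge\sum_eV_e^2/R_e\ge V^2/R_N$, which is the upper bound in Eq. (1).

For the lower bound I need

$$
\langle\xi\cdot R\xi\rangle\le(1+2Q)^2\,IV. \tag{8}
$$

For $C=0$ this follows from Eq. (7). For $C>0$ I use a stationary version of the commutator method of hypocoercivity [13]. The Fokker–Planck equation reads

$$
C^{-1}p\cdot\xi+F\cdot\eta=T\nabla_p\cdot R^{-1}\eta+(\eta-C^{-1}p)\cdot R^{-1}\eta .
$$

Differentiate it with respect to $p$ and to $\psi$. With $\hat\xi=R^{1/2}\xi$ and $\hat\eta=R^{-1/2}\eta$, the results are

$$
\hat\xi=RC\,\mathcal L\hat\eta-\hat\eta,\qquad \mathcal L\hat\xi=-R^{1/2}G''R^{1/2}\hat\eta, \tag{9}
$$

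where $G''$ is the Hessian and

$$
\mathcal L=-C^{-1}p\cdot\nabla_\psi-F\cdot\nabla_p+(2\eta-C^{-1}p)\cdot R^{-1}\nabla_p+T\nabla_p\cdot R^{-1}\nabla_p .
$$

This operator generates the time-reversed stationary process, so $e^{s\mathcal L}$ is a contraction in $L^2(\rho)$. Let $\bar\xi=t^{-1}\int_0^te^{s\mathcal L}\hat\xi\,ds$. The first relation in Eq. (9) gives $\|\bar\xi\|\le(1+2\tau/t)\|\hat\eta\|$. The second gives $\|\hat\xi-\bar\xi\|\le\tfrac12t\omega\|\hat\eta\|$. Adding these at $t=2\sqrt{\tau/\omega}$ proves Eq. (8). From now on $p$ is a spectator.

Next I describe how a vortex is moved. The leads divide the exterior into two regions. A *crossing* is a self-avoiding path of the dual graph from one region to the other. The crossings are exactly the minimal sets of bonds separating the terminals. Orient each so that the current through it is $+I$, and regard it as a continuous curve.

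For an arc $\alpha$ of this curve, let $m_e$ be the signed fraction of the dual bond of $e$ that the arc covers. At most two of the $m_e$ are not integers, and $n=Dm$ is a convex combination of vectors $\delta_x-\delta_{x'}$. Define

$$
\Pi=1-K^{-1}D^TSD,\qquad a=2\pi\Pi m,\qquad b=2\pi m-a .
$$

The shift $\psi\to\psi+a$ creates a vortex and an antivortex at the ends of the arc. Since $b=2\pi K^{-1}D^TSn$ and $Da=2\pi MSn$,

$$
\tfrac12b\cdot Kb+\tfrac12Da\cdot M^{-1}Da=2\pi^2\,n\cdot Sn\le W-4J .
$$

On a bond with integer $m_e$,

$$
\cos\psi_e-\cos(\psi_e\pm a_e)\le\mp b_e\sin\psi_e+b_e^2/2 .
$$

On the two exceptional bonds the same holds with $2$ added on the right. Therefore, for every $\psi$,

$$
G(\psi\pm a)-G(\psi)\le\mp X_\alpha+W,\qquad X_\alpha=y\cdot a+\sum_eJ_eb_e\sin\psi_e . \tag{10}
$$

The work $X_\alpha$ is linear in $m$, and hence additive over arcs. For the whole crossing, $m$ is an integer vector with $Dm=0$. In that case $b=0$, and for every $\psi$

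$$
X=2\pi I,\qquad h(\psi\pm a)-h(\psi)=\mp2\pi I. \tag{11}
$$

Let $q_e=\langle(\Pi^T\xi)_e^2\rangle^{1/2}$. The matrix

$$
R^{1/2}\Pi^TR^{-1/2}=1-K^{-1/2}D^TSDK^{-1/2}
$$

is symmetric with spectrum in $[0,1]$, because $0<S\le(DK^{-1}D^T)^{-1}$. By Eq. (8),

$$
\sum_eR_eq_e^2\le(1+2Q)^2\,IV. \tag{12}
$$

Give the dual bond of $e$ the length $2\pi q_e/T$. If some $q_e$ vanish, increase them slightly and take the limit at the end.

The central estimate says that the work along a short arc is rarely large. With $w=W/T$, an arc of length $l$ satisfies

$$
\Pr\big(|X_\alpha|>(w+t)T\big)\le\min\big\{4e^wl,\ (9e^{3w/2}l)^{4/3}\big\}+2e^{1-t}. \tag{13}
$$

The difficulty is that the moving vortex sees an unbounded, fluctuating potential due to the other vortices. I remove it by moving a vortex in one copy of the state and an antivortex in another. Opposite deformations are a standard device in equilibrium proofs of the Mermin–Wagner theorem [14]. Here they are applied to the unknown density $\rho$.

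Let $a_s$ belong to the initial part of $\alpha$ of length $s$, and put

$$
\rho_s^\pm(\psi)=\rho(\psi\pm a_s),\qquad \Delta_s^\pm=\frac{G(\psi\pm a_s)-G(\psi)}T,\qquad r_s^\pm=\ln\frac{\rho_s^\pm}{\rho}+\Delta_s^\pm .
$$

Then $r_s^\pm=[h(\psi\pm a_s)-h(\psi)]/T$. The choice of lengths and Eq. (10) give

$$
\int\rho_s^\pm\,(\partial_sr_s^\pm)^2\le1,\qquad \Delta_s^++\Delta_s^-\le2w. \tag{14}
$$

Fix $0<\epsilon\le1$. Let $\mathcal E$ be the set of configurations for which $|r_s^+|+|r_s^-|$ reaches $\epsilon$ at some $s\le l$, and let $P=\Pr(\mathcal E)$. Let $\mathcal E_s\subset\mathcal E$ be the set on which this has not happened before $s$. On $\mathcal E_s$ we have $\rho\le e^{w+1/2}(\rho_s^+\rho_s^-)^{1/2}$, in which the fluctuating potential has cancelled. The Cauchy–Schwarz inequality and Eq. (14) now give

$$
\epsilon P\le\int_0^lds\int_{\mathcal E_s}\rho\,\big(|\partial_sr_s^+|+|\partial_sr_s^-|\big)
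\le e^{w+1/2}\int_0^lds\sum_\pm\Big(\int_{\mathcal E_s}\rho_s^\pm\Big)^{1/2}. \tag{15}
$$

Each $\rho_s^\pm$ is normalized, so

$$
\epsilon P\le4e^wl. \tag{16}
$$

To improve the power of $l$, take $\epsilon=1$. Outside $\mathcal E$ we have $\rho\le\rho_s^\pm e^{1+\Delta_s^\pm}$. Thus, for every real $t$,

$$
\Pr(\Delta_s^\pm<-t,\ \text{not }\mathcal E)\le e^{1-t}. \tag{17}
$$

Split $\int_{\mathcal E_s}\rho_s^+$ according to the value of $\Delta_s^+$. The part with $\Delta_s^+\ge-t$ is at most $e^{1+t}P$. In the other part, change variables to $\psi+a_s$ and use $\Delta_s^-(\psi+a_s)=-\Delta_s^+(\psi)$. By Eqs. (14) and (17), that part is at most

$$
\Pr(\Delta_s^->t)\le\Pr(\Delta_s^+<2w-t)\le P+e^{1+2w-t}.
$$

If $P>0$, the choice $e^t=e^wP^{-1/2}$ gives $\int_{\mathcal E_s}\rho_s^+\le7e^wP^{1/2}$. The same holds for $\rho_s^-$. Equation (15) then yields $P\le9e^{3w/2}lP^{1/4}$, that is, $P\le(9e^{3w/2}l)^{4/3}$.

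Finally, by Eq. (10), $|X_\alpha|>(w+t)T$ forces $\Delta_l^+<-t$ or $\Delta_l^-<-t$. Equation (17) and the two bounds on $P$ prove Eq. (13).

I now show that every crossing, of total length $\ell$, satisfies

$$
I/T\le c_1(1+w)^2e^w\,\ell, \tag{18}
$$

with an absolute constant $c_1$. Apply Eq. (16) to the whole crossing with $\epsilon=\min(1,4\pi I/T)$. By Eq. (11), $P=1$, so

$$
\min(1,4\pi I/T)\le4e^w\ell .
$$

This proves Eq. (18) when $4\pi I\le T$.

Otherwise $\ell\ge e^{-w}/4$. Cut the crossing into $N\le8e^w\ell$ equal arcs of length at most $e^{-w}/4$, and bisect these repeatedly. Call an arc of generation $k\ge0$ *large* if $|X_\alpha|>t_kT$, where $t_k=w+1+k$. By Eq. (13) and $e^{2/3}<2$, the mean number of large arcs of generation $k$ is at most $Ng_k$, where

$$
g_k=\min\{1,\,3\cdot2^{\,w-k/3}\}+2(2/e)^k .
$$

Put $f_\alpha=\max(0,|X_\alpha|/T-t_k)$. If $\alpha'$ and $\alpha''$ are the halves of $\alpha$, additivity gives

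$$
f_\alpha\le f_{\alpha'}+f_{\alpha''}+2t_{k+1}\,\mathbf 1[\alpha\text{ is large}].
$$

For fixed $\psi$ the $X_\alpha$ are bounded, so $f_\alpha$ vanishes in all sufficiently late generations. Iterate the inequality, use Eq. (11), and average. The result is

$$
2\pi I/T\le N\Big(t_0+2\sum_{k\ge0}t_{k+1}g_k\Big).
$$

The $g_k$ are at most $3$, and they decrease geometrically beyond $k=3w+5$. The bracket is therefore at most a constant times $(1+w)^2$, and Eq. (18) follows.

Since $\ell=(2\pi/T)\sum q_e$, with the sum taken over the crossing, Eq. (18) says that every cut between the terminals has

$$
\sum_{e\in\text{cut}}q_e\ge I',\qquad I'=\frac{e^{-w}I}{2\pi c_1(1+w)^2}.
$$

The last step is Duffin's extremal-length argument [15]. By the max-flow min-cut theorem, there is a flow $j$ of strength $I'$ with $|j_e|\le q_e$. By Thomson's principle and Eq. (12),

$$
R_NI'^2\le\sum_eR_ej_e^2\le\sum_eR_eq_e^2\le(1+2Q)^2\,IV .
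$$

This is the lower bound in Eq. (1), and the proof is complete.

I return to the single junction. The collapse in Ref. [1] is approximate, as are those found in flux-creep models [16]. Strachan *et al.* [9] therefore proposed a stricter test. At equal currents, isotherms equally far above and below $T_g$ should have opposite curvature on a log-log plot. A junction with a suitable nonsinusoidal energy $U(\psi)$, smooth and independent of temperature, passes this test as well. Its CVC is [17,18]

$$
\frac{RI}V=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{-U(\psi)/T}\;\frac IT\int_0^\infty ds\,e^{[U(\psi+s)-Is]/T}. \tag{19}
$$

For any $T_g>0$, $z>0$ and $\nu>1$, there is a sequence of such junctions, with scale factors $n\to\infty$ and $\lambda\to0$, for which

$$
\frac{\pi}{nT_g}\,\frac{RI}V\to\Phi(\theta,\sigma)=\int_0^\infty dx\,x^{z\nu-1}e^{-\theta x-\sigma x^\nu}. \tag{20}
$$

Here $\theta=n(1/T_g-1/T)$ and $\sigma=\lambda I/T$. The convergence is uniform on compact subsets of the half-plane $\sigma>0$. Le Doussal and Vinokur [18] obtained similar forms by putting a diverging correlation length into an infinite random potential. I use instead a finite potential with exponentially distributed depths, an idea taken from trap models [19].

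To prove Eq. (20), approximate $\Phi$ on the given compact set by a finite Riemann sum $\sum_j\mu_je^{-\theta x_j-\sigma x_j^\nu}$ with $\mu_j,x_j>0$. Take $\lambda=e^{-n^2}$. Let $U$ vanish except in evenly spaced V-shaped wells. Of these,

$$
N_j=\big\lceil\lambda^{-1}n^2\mu_jx_j^{1-\nu}e^{-nx_j/T_g}\big\rceil
$$

have depth $nx_j$ and half-width $\lambda x_j^\nu$. The spacing of the wells divided by $\lambda$ tends to infinity.

Since $U\le0$, the flat parts contribute at most $1$ to Eq. (19). In a well of type $j$, the weight $e^{-U/T}$ concentrates at the bottom, and its integral is asymptotic to $2\lambda x_j^{\nu-1}(T/n)e^{nx_j/T}$. Near the bottom, the inner integral with its factor $I/T$ tends to $e^{-\sigma x_j^\nu}$. Summing over the wells gives, to leading order, $nT_g/\pi$ times the Riemann sum. Rounding the corners of $U$ changes Eq. (19) by a factor arbitrarily close to one. A diagonal sequence then gives Eq. (20).

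Rescaling $x$ shows that

$$
1/\Phi(\theta,\sigma)=|\theta|^{z\nu}\big/\,\Phi\big(\pm1,\sigma|\theta|^{-\nu}\big),
$$

with the sign of $\theta$. This is exactly the 2D scaling form [20] used by Li, and his values $z=\nu=2.2$ and $T_g=0.15$ are allowed.

To find the curvature, let $Y=\sigma x^\nu$ and average with the weight in Eq. (20). Integration by parts gives $\nu\langle Y\rangle=\operatorname{Cov}(Y,\theta x+\nu Y)$. Hence, in the limit,

$$
\frac{\partial^2\ln V}{\partial(\ln I)^2}=\langle Y\rangle-\operatorname{Var}Y=\frac\theta\nu\operatorname{Cov}(x,Y).
$$

Since $Y$ increases with $x$, the curvature has the sign of $T-T_g$ at every current. The derivatives converge along the sequence, because Eq. (19) divided by $I$ is the Laplace transform of a positive function. So the test is passed over any prescribed number of decades in current by a system with no transition.

Neither an accurate collapse nor opposite curvature can therefore establish a glass transition from a finite range of data. For arrays with inductance, Eq. (1) decides the question without data. The scaling form requires the resistivity of an infinite sample to vanish as $I\to0$ for $T\le T_g$, and Eqs. (1) and (6) forbid this at every positive temperature. Any apparent resistive transition in such an array is a crossover.

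---

[1] M. V. Simkin, Comment on "Voltage-Current Characteristics of the Two-Dimensional Gauge Glass Model," arXiv preprint (April 1996).

[2] Y.-H. Li, Phys. Rev. Lett. **69**, 1819 (1992).

[3] R. A. Hyman, M. Wallin, M. P. A. Fisher, S. M. Girvin, and A. P. Young, Phys. Rev. B **51**, 15304 (1995); L.-H. Tang and P. Tong, Phys. Rev. Lett. **94**, 207204 (2005).

[4] B. J. Kim, Phys. Rev. B **62**, 644 (2000); Q.-H. Chen, J.-P. Lv, and H. Liu, arXiv:0812.2822.

[5] Y. J. Yun, I. C. Baek, and M. Y. Choi, Europhys. Lett. **76**, 271 (2006).

[6] J. Pearl, Appl. Phys. Lett. **5**, 65 (1964).

[7] J. M. Repaci *et al.*, Phys. Rev. B **54**, R9674 (1996). For simulations with screening in three dimensions, see H. S. Bokil and A. P. Young, Phys. Rev. Lett. **74**, 3021 (1995).

[8] H. Spohn and H.-T. Yau, J. Stat. Phys. **79**, 231 (1995).

[9] D. R. Strachan *et al.*, Phys. Rev. Lett. **87**, 067007 (2001); arXiv:cond-mat/0011014.

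[10] J. R. Phillips, H. S. J. van der Zant, J. White, and T. P. Orlando, Phys. Rev. B **47**, 5219 (1993); D. Domínguez and J. V. José, Phys. Rev. B **53**, 11692 (1996).

[11] J.-M. Bismut, Z. Wahrsch. Verw. Gebiete **56**, 469 (1981).

[12] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[13] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, No. 950 (2009).

[14] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[15] R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).

[16] S. N. Coppersmith, M. Inui, and P. B. Littlewood, Phys. Rev. Lett. **64**, 2585 (1990); B. Brown, Phys. Rev. B **61**, 3267 (2000).

[17] V. Ambegaokar and B. I. Halperin, Phys. Rev. Lett. **22**, 1364 (1969).

[18] P. Le Doussal and V. M. Vinokur, Physica C **254**, 63 (1995); arXiv:cond-mat/9501131.

[19] J.-P. Bouchaud, J. Phys. I (France) **2**, 1705 (1992).

[20] D. S. Fisher, M. P. A. Fisher, and D. A. Huse, Phys. Rev. B **43**, 130 (1991).
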